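# On the denominators of best approximations

Claude

*Autonomous unpublished manuscript*

Akhunzhanov and Moshchevitin [1] showed that the denominators of the best approximations to $\alpha\in\mathbb R^d$ decide whether $\alpha$ is badly approximable. We ask when they determine $\alpha$ itself. In every dimension we find the exact Diophantine thresholds at which this fails. We also show that almost always the denominators determine both the vector and the norm.

## 1. Real numbers and the denominators of their convergents

For one number the answer is classical.

**Proposition 1.** *If the convergents to irrational numbers $\alpha,\beta$ have the same denominators from some point on, then $\beta\equiv\pm\alpha\pmod 1$.*

Indeed, $p_\nu q_{\nu-1}\equiv\pm1\pmod{q_\nu}$. So two consecutive denominators determine $p_\nu/q_\nu$ modulo 1 up to sign.

In higher dimensions consecutive best approximations need not form a basis, and this argument is lost.

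## 2. Simultaneous approximation to $d$ numbers and twin vectors

Let $d\ge2$. We write $|x|$ for the sup-norm and $\|x\|$ for the corresponding distance to the nearest integer vector. Call $\alpha\in\mathbb R^d$ *totally irrational* if $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\mathbb Q$.

Let $\mathcal Q(\alpha)=\{q_1<q_2<\cdots\}$ be the set of $q\ge1$ such that $\|q\alpha\|<\|q'\alpha\|$ for all $0<q'<q$. Minkowski's theorem gives
$$\|q_\nu\alpha\|\le q_{\nu+1}^{-1/d}.\tag{1}$$
We use the growth exponent from [1] and the ordinary Diophantine exponent:
$$\tau(\alpha)=\limsup_{\nu\to\infty}\frac{\log q_{\nu+1}}{\log q_\nu},\qquad \omega(\alpha)=\limsup_{\nu\to\infty}\frac{-\log\|q_\nu\alpha\|}{\log q_\nu}.$$
By (1), $\tau(\alpha)\le d\,\omega(\alpha)$.

Two totally irrational vectors $\alpha,\beta\in\mathbb R^d$ are *twins* if $\mathcal Q(\alpha)$ and $\mathcal Q(\beta)$ differ in finitely many elements. Let $r(\alpha)+1$ be the dimension of the $\mathbb Q$-space spanned by 1 and the coordinates of all twins of $\alpha$. Then $d\le r(\alpha)\le\infty$. The equality $r(\alpha)=d$ means that every twin has the form
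$$\beta=U\alpha+s,\qquad U\in GL_d(\mathbb Q),\quad s\in\mathbb Q^d.\tag{2}$$

## 3. Main results

For an integer $r\ge d$, let $g_{d,r}\ge1$ be the root of
$$1+g^{-1}+\dots+g^{1-r}=d.$$
These roots increase from $g_{d,d}=1$ to the limit $d/(d-1)$. For $d=2$ they are 1, the golden ratio, the tribonacci number, and so on.

**Theorem 1.** *If $r(\alpha)\ge r$, then $\tau(\alpha)\ge g_{d,r}$.*

Our main result is that all these bounds are attained.

**Theorem 2.** *For all integers $r>d\ge2$ there is a totally irrational $\alpha\in\mathbb R^d$ with*
$$r(\alpha)=r,\qquad \tau(\alpha)=d\,\omega(\alpha)=g_{d,r}.$$

**Theorem 3.** *For every $d\ge2$ there is a totally irrational $\alpha\in\mathbb R^d$ with $\tau(\alpha)=d\,\omega(\alpha)=d/(d-1)$ which has continuum many twins.*

For typical vectors (2) can be sharpened. Write $\mathcal Q_F$ for the set of denominators defined with a norm $F$ in place of the sup-norm.

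**Theorem 4.** *Almost every $\alpha\in\mathbb R^d$ has the following property. Let $F,G$ be any norms and let $\beta\in\mathbb R^d$ be totally irrational. If $\mathcal Q_F(\alpha)$ and $\mathcal Q_G(\beta)$ differ in finitely many elements, then*

- *$\beta\equiv U\alpha\pmod{\mathbb Z^d}$ with $U\in GL_d(\mathbb Z)$;*
- *$G\circ U$ is proportional to $F$.*

So the only twins of a typical vector, modulo $\mathbb Z^d$, come from permuting its coordinates and changing their signs.

Theorem 1 is proved in Section 6, Theorem 2 in Sections 7–9, and Theorems 3 and 4 in Sections 10 and 11.

## 4. On Diophantine exponents

Theorems 1–3 give two exact thresholds.

**Corollary.** *If $\omega(\alpha)<g_{d,d+1}/d$, then all twins of $\alpha$ have the form (2). If $\omega(\alpha)<1/(d-1)$, then $\alpha$ has only countably many twins. Both statements become false if equality is allowed.*

In the plane the thresholds are $(1+\sqrt5)/4$ and 1. The first statement covers all badly approximable vectors. By Schmidt's theorem [9], it also covers all totally irrational algebraic vectors.

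Let us say what is taken from earlier work. The roots $g_{d,r}$ are those of the Marnat–Moshchevitin inequality [4] in dimension $r$, at uniform exponent $1/d$. Theorem 1 is essentially Proposition 3 of [1], applied to a vector assembled from several twins. Our proof of it follows the method of Nguyen, Poëls and Roy [6], in the form given in [1].

The skeleton of the construction for Theorem 2 is the regular graph of Schmidt and Summerer [10], realized by changing one basis vector at a time as in Roy [7]. That produces a vector in $\mathbb R^r$ with the right exponents. It does not control the best approximations to its $d$-dimensional projections, and obtaining this control is the main step here.

The bounded-ratio questions of [1] were pursued further in [5] and [3]. Kan and Moshchevitin [2] compared the approximation functions of two numbers. We know of no earlier treatment of twins for $d\ge2$.

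## 5. Some notation

For $z=(q,a)\in\mathbb Z\times\mathbb Z^d$ with $q>0$, put
$$e_z(q',a')=a'-\frac{q'}q\,a.$$
We use the same notation in dimension $r$. A system of lattice vectors is *primitive* if it extends to a basis.

If $z$ is primitive, then $e_z$ identifies $\mathbb Z^{d+1}/\mathbb Zz$ with a lattice $\Lambda(z)\supset\mathbb Z^d$ of covolume $1/q$. Its dual $\Lambda(z)^*$ consists of the $n\in\mathbb Z^d$ such that $(n_0,n)\perp z$ for some integer $n_0$. Put
$$M(z,z')=\{n\in\Lambda(z)^*:\ n\cdot e_z(z')=0\}.$$
The condition says that $(n_0,n)$ is orthogonal to both $z$ and $z'$. So $M(z,z')=M(z',z)$.

For a lattice $M$, let $M[N]$ be the set of its nonzero points with $|n|\le N$. We use two standard facts.

First, if $f_1,\dots,f_j$ is a primitive system in $\Lambda(z)$, then
$$\operatorname{covol}\{n\in\Lambda(z)^*:\ n\perp f_1,\dots,f_j\}=q\,|f_1\wedge\dots\wedge f_j|_2.\tag{3}$$
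Second, if $M$ has rank $s$, $M[\lambda]$ is empty and $N\ge\lambda$, then Minkowski's second theorem gives
$$\#M[N]\ll (N/\lambda)^{s-1}+N^s/\operatorname{covol}M.\tag{4}$$

## 6. Proof of Theorem 1

Form a totally irrational $\gamma\in\mathbb R^r$ from coordinates of twins of $\alpha$. By (1), for large $\nu$ there are $z_\nu=(q_\nu,a_\nu)\in\mathbb Z^{r+1}$ with
$$|a_\nu-q_\nu\gamma|\ll q_{\nu+1}^{-1/d}.$$
Suppose that $\tau(\alpha)<t<g_{d,r}$. Then
$$w:=(1+t^{-1}+\dots+t^{1-r})^{-1}<1/d.$$

Fix a large $\nu_0$. The vectors $z_\nu$ with $\nu\ge\nu_0$ span $\mathbb R^{r+1}$, because $\gamma$ is totally irrational. Let $\nu_1<\dots<\nu_r$ be the later indices at which their span grows, and put
$$x_j=\log q_{\nu_j},\qquad x_j'=\log q_{\nu_j-1}.$$

The distance from $z_\nu$ to the line $\mathbb Rz_{\nu-1}$ is $\ll q_\nu^{1-1/d}/q_{\nu-1}$. For $\nu=\nu_j$ this line lies in the span of $z_{\nu_0},\dots,z_{\nu_{j-1}}$. Since $|\det(z_{\nu_0},\dots,z_{\nu_r})|\ge1$, we get
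$$0\le O(1)+x_0+\sum_{j=1}^r\bigl((1-1/d)x_j-x_j'\bigr).\tag{5}$$

Define $\mu_1=0$ and $\mu_{j+1}=w+\mu_j/t$. These numbers increase to $\mu_{r+1}=1$. As $x_j'\ge\max(x_{j-1},x_j/t)$, we have
$$x_j'\ge(1-\mu_j)x_{j-1}+\mu_jx_j/t.$$
Substitution in (5) gives
$$0\le O(1)-(1/d-w)(x_1+\dots+x_r).$$
This is false for large $\nu_0$. $\Box$

**Remark 1.** We used (1) only up to a constant factor. So Theorem 1 remains true if each twin is taken with its own norm.

## 7. Three lemmas

The first lemma recognizes a sequence of best approximations.

**Lemma 1.** *Let $z_\nu=(q_\nu,a_\nu)\in\mathbb Z^{d+1}$ with $q_\nu$ increasing, and put $\xi_\nu=a_\nu-q_\nu\alpha$. Suppose that for all large $\nu$:*

*(i) the pair $z_\nu,z_{\nu+1}$ is primitive;*

*(ii) all coordinates of $(-1)^\nu\xi_\nu$ are positive, and $|\xi_{\nu+1}|<|\xi_\nu|$;*

*(iii) every integer point $z$ outside the span of $z_\nu,z_{\nu+1}$ satisfies $|e_{z_{\nu+1}}(z)|>2|\xi_\nu|$.*

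*Then $\mathcal Q(\alpha)$ and $\{q_\nu\}$ differ in finitely many elements.*

Proof. Let $z=(q,a)$ be an integer point with $0<q<q_{\nu+1}$ and $|a-q\alpha|\le|\xi_\nu|$. It suffices to show that $z=z_\nu$.

We have $|e_{z_{\nu+1}}(z)|\le2|\xi_\nu|$. So (iii) and (i) give $z=sz_\nu+tz_{\nu+1}$ with integers $s,t$. The range of $q$ forces $s\ne0$ and $st\le0$. By (ii), there is then no cancellation in any coordinate of $s\xi_\nu+t\xi_{\nu+1}$. Hence $t=0$ and $s=1$. $\Box$

The second lemma will remove unwanted approximations.

**Lemma 2.** *Let $f,v$ be integer-valued linear forms on a lattice $M$, and let $M'=\ker f$. Suppose that $v$ has no zero in $M'[2N]$. Let $E$ be the number of integers $k$ for which $v+kf$ has a zero in $M[N]$. Then*
$$E\le\#M[N]\qquad\text{and}\qquad E\le2H+2D\,\#M'[2N].$$
*Here $H$ bounds $|f|$ on $M[N]$, and $D$ bounds the number of positive divisors of $v(n)$ for $n\in M'[2N]$.*

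Proof. For each such $k$ choose a zero $n_k$. The hypothesis gives $f(n_k)\ne0$, so $k=-v(n_k)/f(n_k)$. Thus the $n_k$ are distinct, which proves the first bound.

Group the $n_k$ according to the value $\ell=f(n_k)$. There are at most $2H$ groups. Mark one point in each. An unmarked point differs from the marked point of its group by some $n\in M'[2N]$ with $\ell\mid v(n)$. It is determined by the pair $(n,\ell)$, and there are at most $2D\,\#M'[2N]$ such pairs. $\Box$

**Lemma 3.** *For each of $s$ distinct primes $p$, forbid at most $\min(r,p-1)$ residue classes modulo $p$. Then some integer $k$ with $0\le k\le(r+1)^{2s}$ avoids all the forbidden classes.*

Proof. Let $\rho_p$ be the number of forbidden classes. By inclusion–exclusion, the number of admissible integers among $X$ consecutive ones is at least
$$X\prod(1-\rho_p/p)-\prod(1+\rho_p)\ge X(r+1)^{-s}-(r+1)^s.\qquad\Box$$

## 8. Construction of approximations in dimension $r$

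Fix $r>d$ and $g=g_{d,r}$. Let $m\equiv1\pmod r$ be large. Implied constants in Sections 8 and 9 depend only on $d$ and $r$.

Put $y_\nu=g^\nu e^{\sqrt\nu}$ for $\nu\ge m$, put $y_\nu=0$ for $\nu<m$, and let
$$x_\nu=y_{\nu-1}+\dots+y_{\nu-r}.$$
The equation for $g$ shows that for $\nu\ge m+r-1$,
$$\theta_\nu:=dy_\nu-x_{\nu+1}=\sum_{j=0}^{r-1}(g^{-j}y_\nu-y_{\nu-j})\asymp\frac{y_\nu}{\sqrt\nu}.\tag{6}$$

Let $b_1,\dots,b_r$ be the columns of the Pascal matrix $\bigl(\binom{i+j-2}{i-1}\bigr)_{i,j\le r}$, and extend the sequence $b_j$ with period $r$. It is classical that all minors of this matrix are positive and that its leading principal minors equal 1.

The letter $I$ denotes any of the sets $\{1,\dots,d-1,i\}$ with $d\le i\le r$. A superscript $I$ means that we keep the coordinates in $I$, together with the denominator if there is one. Any $d$ of the vectors $b_1^I,\dots,b_r^I$ are linearly independent.

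Start from the following basis of $\mathbb Z^{r+1}$:
$$z_j=(0,(-1)^jb_j)\quad(m-r\le j<m),\qquad z_m=(1,0).$$
For $\nu\ge m$ define $z_{\nu+1}=(q_{\nu+1},a_{\nu+1})$ by
$$z_{\nu+1}=(-1)^{r+1}z_{\nu-r}+\sum_{j=1}^{d-1}k_jz_{\nu-j}+k_0z_\nu.\tag{7}$$
The integers $k_1,\dots,k_{d-1}$ depend on $\nu$ and will be chosen in Section 9, subject to
$$0\le k_j\le K_j:=y_\nu^{-1}\exp(y_{\nu-j}-y_{\nu-r}).\tag{8}$$
We then choose $k_0$ so that
$$0\le q_{\nu+1}/q_\nu-\exp(y_\nu-y_{\nu-r})<1.$$
Any $r+1$ consecutive vectors form a basis of $\mathbb Z^{r+1}$, and $q_\nu\asymp e^{x_\nu}$.

**Lemma 4.** *For any choices satisfying (8), and for $\nu-r\le j<\nu$,*
$$e_{z_\nu}(z_j)=(-1)^je^{-y_j}\bigl(b_j+O(1/y_m)\bigr).\tag{9}$$
*The limit $\gamma=\lim a_\nu/q_\nu$ exists and is totally irrational, and*
$$a_\nu-q_\nu\gamma=(-1)^\nu e^{-y_\nu}\bigl(b_\nu+O(1/y_m)\bigr).\tag{10}$$

Proof. Let $\varepsilon_\nu$ be the largest error inside the brackets in (9), so that $\varepsilon_m=0$. Suppose that $\varepsilon_\nu\le1$. By (7) and (8),
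$$u:=e_{z_\nu}(z_{\nu+1})=(-1)^{\nu+1}e^{-y_{\nu-r}}(b_\nu+\eta),\qquad|\eta|\le\varepsilon_\nu+O(1/y_\nu).$$
We also have the identities
$$e_{z_{\nu+1}}(z_\nu)=-\frac{q_\nu}{q_{\nu+1}}u,\qquad e_{z_{\nu+1}}(z_j)=e_{z_\nu}(z_j)+\frac{q_j}{q_\nu}e_{z_{\nu+1}}(z_\nu).$$
They give $\varepsilon_{\nu+1}\le\varepsilon_\nu+O(1/y_\nu)$, and (9) follows by summation.

Next, (10) follows from
$$a_\nu-q_\nu\gamma=\sum_{\mu\ge\nu}\frac{q_\nu}{q_\mu}\,e_{z_{\mu+1}}(z_\mu).$$
By (10), an integer vector orthogonal to $(1,\gamma)$ is orthogonal to all $z_\nu$ with large $\nu$. Hence it is zero. $\Box$

## 9. Proof of Theorem 2

Let $D_\nu$ be the determinant formed by the coordinates $(q,a_1,\dots,a_{d-1})$ of $z_{\nu-d+1},\dots,z_\nu$. Put
$$N_\nu=\kappa\exp\Bigl(y_\nu-\frac{2\theta_\nu}{2d-3}\Bigr),$$
where $\kappa\le1$ is fixed by $N_{m+r-1}=1/2$. We choose the $k_j$ so that the following hold for every $I$.

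**(A)** For $\nu\ge m+d-1$, the system $z^I_{\nu-d+1},\dots,z^I_\nu$ is primitive, and $\gcd(D_\nu,r!)=1$.

**(B)** For $\nu\ge m+r$, the set $M(z^I_{\nu-1},z^I_\nu)[N_{\nu-1}]$ is empty.

In the first $d-1$ steps take $k_1=\dots=k_{d-1}=0$. Then $z_m,\dots,z_{m+d-1}$ generate the same lattice as $(1,0),(0,b_1),\dots,(0,b_{d-1})$. So $D_{m+d-1}=\pm1$, which starts (A). The first case of (B) is trivial.

**Keeping (A).** This depends only on $k=k_{d-1}$. Complete the system in (A) to a basis of $\mathbb Z^{d+1}$. Expand $(-1)^{r+1}z^I_{\nu-r}$ in this basis, and let $A_I$ and $B_I$ be the coefficients of $z^I_{\nu-d+1}$ and of the added vector.

The next system is primitive exactly when $\gcd(A_I+k,B_I)=1$. By (9) and the independence of the $b_j^I$,
$$0<|B_I|=|\det(z^I_{\nu-r},z^I_{\nu-d+1},\dots,z^I_\nu)|\ll q_\nu.$$

Also, $D_{\nu+1}$ is a constant plus $\pm kD_\nu$. For each prime $p\le r$, forbid the one class of $k$ for which $p\mid D_{\nu+1}$. This makes all the next systems independent modulo $p$. For each prime $p>r$ dividing some $B_I$, forbid the classes $-A_I$.

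The number of primes involved is $O(y_\nu/\log y_\nu)$. Lemma 3 gives an admissible $k\le e^{o(y_\nu)}$. Since $\log K_{d-1}\gg y_\nu$, it satisfies (8).

For $\nu<m+r$ we take $k_1=\dots=k_{d-2}=0$.

**Keeping (B).** Let $\nu\ge m+r$, and put
$$N=N_\nu,\qquad L=e^{y_\nu-y_{\nu-1}},\qquad\sigma_j=1+g^{-1}+\dots+g^{1-j}.$$
All terms $o(1)$ below are uniform in $m$. Since $\sigma_r=d$, we have
$$e^{y_\nu-y_{\nu-j}}=L^{\sigma_j+o(1)},\qquad K_j=L^{d-\sigma_j+o(1)},\qquad N/N_{\nu-1}=L^{1+o(1)}.$$
Moreover, (6) gives
$$q_\nu\asymp\exp\bigl((d-1)y_\nu+y_{\nu-r}-\theta_\nu\bigr)=e^{dy_\nu}L^{-d+o(1)}.\tag{11}$$

For a given $I$, define
$$f_j=e_{z_\nu}(z_{\nu-j})^I,\qquad v_j=(-1)^{r+1}f_r+\sum_{i=j}^{d-1}k_if_i,$$
$$M_j=\{n\in\Lambda(z_\nu^I)^*:\ n\perp f_1,\dots,f_j\}.$$
We regard $f_j$ and $v_j$ as integer-valued forms on $M_0=\Lambda(z_\nu^I)^*$. The lattice in (B) is $M_1$. The next such lattice is the kernel of $v_1$ in $M_0$.

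We first count short vectors. For $1\le j\le d-2$, conditions (A) and (B), together with (3), (4), (9) and (11), give
$$\#M_j[2^dN]\ll\Bigl(\frac N{N_{\nu-1}}\Bigr)^{d-j-1}+\frac{N^{d-j}}{q_\nu|f_1|\cdots|f_j|}\le L^{d-j-1+o(1)}+L^{d-\sigma_1-\dots-\sigma_j+o(1)}.$$
For $j\ge2$ we have $\sigma_{j+1}<j+1$ and $\sigma_{j+1}<\sigma_1+\dots+\sigma_j$. Hence
$$\#M_j[2^dN]\le K_{j+1}L^{-\eta}\qquad(2\le j\le d-2)\tag{12}$$
with a constant $\eta>0$. For $j=1$ we use the definition of $N$ and the first part of (11), and obtain
$$\#M_1[2^dN]\ll L^{d-2+o(1)}+K_1y_\nu e^{-\theta_\nu/(2d-3)}.\tag{13}$$

We now choose $k_{d-2},\dots,k_1$, in this order, so that for every $I$ and $j$,
$$v_j\ \text{has no zero in}\ M_{j-1}[2^{j-1}N].\tag{14}$$

For $j=d-1$ this already holds. Indeed, by our choice of $k_{d-1}$, the system $f_1,\dots,f_{d-2},v_{d-1}$ is primitive. By (3), (9) and (11), the lattice orthogonal to it is generated by a vector of length
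$$\asymp e^{y_\nu-\theta_\nu}\prod_{i=1}^{d-2}e^{y_\nu-y_{\nu-i}}.$$
For $d\ge3$ this is at least $NL^{1-o(1)}$, and for $d=2$ it is at least $Ne^{\theta_\nu}$.

Let $1\le j\le d-2$, and suppose that (14) holds for $j+1$. Apply Lemma 2 to $M_{j-1}$ and the forms $f_j$, $v_{j+1}$. Let $E$ be the number of values of $k_j$ that violate (14).

If $j\ge3$, the first bound of Lemma 2 and (12) give $E=o(K_j)$.

If $j\le2$, we use the second bound. There $H\le L^{\sigma_j+o(1)}$. This is $o(K_j)$, because $d\ge j+2$ implies $2\sigma_j<d$. The relevant values of $v_{j+1}$ are $O(e^{y_\nu})$. So the divisor bound and (6) give
$$D\le\exp\bigl(O(y_\nu/\nu)\bigr)=e^{o(\theta_\nu)}.$$
Now (12) for $j=2$, or (13) for $j=1$, gives $E=o(K_j)$ again.

There are fewer than $r$ sets $I$. So some $k_j\in[0,K_j]$ works for all of them. At $j=1$, condition (14) is (B) for $\nu+1$.

**Conclusion.** The lattice $M(z_\nu^I,z_{\nu+1}^I)$ has rank $d-1$ and covolume
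$$\asymp q_{\nu+1}e^{-y_\nu}\asymp e^{(d-1)y_\nu-\theta_\nu}.$$
By (B) and Minkowski's second theorem, it contains $d-1$ independent vectors of length
$$\ll e^{(d-1)y_\nu-\theta_\nu}N_\nu^{2-d}=\kappa^{2-d}e^{y_\nu-\theta_\nu/(2d-3)}.$$
With $m$ now fixed, this is $o(e^{y_\nu})$.

Let $z\in\mathbb Z^{d+1}$ lie outside the span of $z_\nu^I,z_{\nu+1}^I$. One of these $d-1$ vectors has a nonzero integer scalar product with $e_{z^I_{\nu+1}}(z)$. Together with (10), this gives condition (iii) of Lemma 1 for $\gamma^I$. Conditions (i) and (ii) follow from (A) and (10).

So all the vectors $\gamma^I$ are twins, with denominators $q_\nu$ from some point on. Let $\alpha$ be one of them. Then $r(\alpha)\ge r$, and
$$\tau(\alpha)=\lim x_{\nu+1}/x_\nu=g,\qquad\omega(\alpha)=\lim y_\nu/x_\nu=g/d.$$
Theorem 1 shows that $r(\alpha)=r$. $\Box$

## 10. Proof of Theorem 3

**Lemma 5.** *Let $d\ge3$, and let $\Lambda=\Lambda(z)$ have covolume $1/q$ and Euclidean successive minima $\lambda_1\le\dots\le\lambda_d$. Suppose that $h\le\lambda_1$ and $\lambda_d\le\delta<1$. Then the number of $u\in\Lambda$ with $|u|\le3$ that lie in a two-dimensional sublattice of covolume at most $h$ is*
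$$\ll q\delta+q\delta^{2-d}\bigl((h/\lambda_1)^{d-2}\log q+h^{d-1}q\bigr).$$

Proof. Let $W$ be spanned by vectors realizing the first $d-1$ minima. The lattice hyperplanes parallel to $W$ are $\asymp\lambda_d$ apart. Discard the $O(q\delta)$ points $u$ within distance $\delta$ of $W$.

For a remaining $u$, the plane in question meets $W$ along a primitive vector $v$, and $|v|\ll h/\lambda_d\le1$. Project $\Lambda$ orthogonally along $v$. The image has covolume $\asymp1/(q|v|)$, and its minima are at most $\lambda_d$. The image of $u$ is $n$ times a generator of the projected plane lattice, where
$$\delta|v|/h\ll n\ll1/\lambda_d.$$

For given $v$ and $n$ there are $O(q|v|n^{1-d})$ possible generators, and each gives $O(1/|v|)$ points $u$. Summing over $n$, we find $O\bigl(q(h/(\delta|v|))^{d-2}\bigr)$ points for each $v$.

By (4), the number of $v\in\Lambda\cap W$ with $|v|\asymp\ell$ is
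$$\ll(\ell/\lambda_1)^{d-2}+\ell^{d-1}q\lambda_d.$$
It remains to sum over dyadic $\ell$ with $\lambda_1\ll\ell\ll h/\lambda_d$. $\Box$

Now put $g=d/(d-1)$ and $x_\nu=\nu g^\nu$, and let $m$ be large. For $\nu\ge m$ we construct $q_\nu\in[e^{x_\nu},2e^{x_\nu}]$ and a binary tree of vectors $z=(q_\nu,a)$. The vectors of level $\nu$ will have a common coordinate $a_1$, coprime to $q_\nu$, and will satisfy
$$\lambda_1(\Lambda(z))\gg e^{x_{\nu-1}-x_\nu}.\tag{15}$$
By Minkowski's second theorem, (15) implies $\lambda_d\le q_\nu^{-1/d+o(1)}$.

For the root take $q_m=s^d$ with a suitable integer $s$, and $a=(1,s,\dots,s^{d-1})$. Then $\lambda_1\ge1/s$, so (15) holds.

Suppose that level $\nu$ is constructed, and write $q=q_\nu$, $q'=q_{\nu+1}$. For a child $z'=(q',a')$ of $z$, the class of $q'$ modulo $q$ determines $u=e_z(z')$ modulo $\mathbb Z^d$. We take the two children for which
$$(-1)^{\nu+1}u\in[1,2)^{d-1}\times[1,3).$$
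As the class of $q'$ varies, $p=q|u_1|$ runs once through the integers of $[q,2q)$.

Put $h=\nu e^{x_\nu-x_{\nu+1}}$. We choose the class so that $p$ is a prime greater than $q$, and no child has $u$ in a two-dimensional sublattice of covolume at most $h$. To see that this is possible, note that
$$h^{d-1}q\ll\nu^{d-1}e^{-dg^\nu},\qquad h/\lambda_1\le q^{-\eta}$$
with a constant $\eta>0$. For $d=2$ we have $h<1/q$, so the second requirement is automatic. For $d\ge3$, Lemma 5 with $\delta=e^{-\nu^2}$ excludes only $O(2^\nu qe^{-\nu^2})$ classes, while there are $\gg q/x_\nu$ primes.

In the chosen class take $q'\in[e^{x_{\nu+1}},2e^{x_{\nu+1}}]$ with $p\nmid q'$. Since $qa_1'-q'a_1=\pm p$, we have $\gcd(a_1',q')=\gcd(q,q')=1$.

The vector $u$ is primitive in $\Lambda(z)$. Otherwise $p$ divides $qu_2$, so $u_2=u_1$ or $u_2=2u_1$. Then $a_2\equiv a_1$ or $a_2\equiv 2a_1\pmod q$. This gives a nonzero vector of bounded length in $\Lambda(z)^*$, which is impossible because $\lambda_d$ is small.

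For an integer point $z''$ outside the span of $z,z'$,
$$q'\,|e_{z'}(z)\wedge e_{z'}(z'')|_2=q\,|u\wedge e_z(z'')|_2>qh.$$
As $e_{z'}(z)=-qu/q'$, it follows that
$$|e_{z'}(z'')|\gg h\asymp\nu q/q'.\tag{16}$$
The nonzero lattice points parallel to $u$ have length at least $q/q'$. So (15) holds at level $\nu+1$.

Along each branch, $a_\nu/q_\nu$ converges to a vector $\alpha$. As in Lemma 4, the coordinates of $(-1)^\nu(a_\nu-q_\nu\alpha)$ are positive and $\asymp q_\nu/q_{\nu+1}$. So different branches have different limits.

An integer relation for $\alpha$ would give a fixed nonzero vector in $\Lambda(z_\nu)^*$ for all large $\nu$, contrary to $\lambda_d\to0$. Hence $\alpha$ is totally irrational.

By (16), Lemma 1 applies. So all these limits are twins, with $\tau=g$ and $\omega=g-1=g/d$. $\Box$

## 11. Proof of Theorem 4

Define $T_t\in SL_{d+1}(\mathbb R)$ by
$$T_t(q,a)=\bigl(e^{-dt}q,\ e^t(a-q\alpha)\bigr).$$
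Almost every $\alpha$ has the following two properties.

- $\omega(\alpha)=1/d$.
- For every principal congruence subgroup $\Gamma\subset SL_{d+1}(\mathbb Z)$, every tail of the trajectory $T_t\Gamma$ is dense in $SL_{d+1}(\mathbb R)/\Gamma$.

The second is a standard consequence of Moore's ergodicity theorem [8] and Fubini's theorem. Indeed, almost every matrix is a block triangular matrix times a matrix of the form $T_0$. The conjugates of the first factor by the diagonal flow converge, so that factor does not affect density.

Fix such an $\alpha$, and let $F,G,\beta$ be as in the theorem. By Theorem 1 and Remark 1, $\beta$ has the form (2). The best approximations to $\beta$ therefore correspond to the best approximations to $\alpha$, in the norm $G'=G\circ U$, by points of the lattice
$$\mathcal L=\{(q,a)\in\mathbb Z\times\mathbb Q^d:\ Ua+qs\in\mathbb Z^d\}.$$
Choose $P$ with $P\mathbb Z^{d+1}\subset\mathcal L\subset P^{-1}\mathbb Z^{d+1}$. The two sequences of best approximation vectors eventually have equal denominators, and their errors tend to zero. So they eventually coincide.

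**Lemma 6.** *Let $0<F(y)<F(x)$, and let $z_0\in\mathbb Z^{d+1}$ be primitive. There are infinitely many $F$-best approximation vectors $z'\equiv z_0\pmod{P^2}$ with the following property. For some integer point $z''$ with smaller positive denominator, the errors of $z''$ and $z'$ are, after a common rescaling, as close as we wish to $\pm x$ and $y$.*

Proof. We have $F(y+x)+F(y-x)\ge2F(x)>2F(y)$. So, changing the sign of $x$ if necessary, we may assume that $F(y-x)>F(y)$.

Consider $(h'',x)$ and $(h',y)$ with $0<4h''<h'$. We claim that every integer combination with $0<ih''+jh'<h'$ satisfies $F(ix+jy)>F(y)$. For $j=0$ this is clear. For $j=1$ we have $i\le-1$, and the claim follows by convexity. For other $j$ we have $|i|\ge2|j|$, and it follows from the triangle inequality. The inequalities used here persist under small perturbations.

For small $\rho$, complete $\rho(5,y)$ and $\rho(1,x)$ to a unimodular basis whose other vectors are long, mutually orthogonal, and orthogonal to these two. For every nearby basis, the first vector has smaller error than each lattice point with smaller positive first coordinate.

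By density, such nearby bases occur as $T_tA$ with $t$ arbitrarily large, where $A\in SL_{d+1}(\mathbb Z)$ has first column congruent to $z_0$ modulo $P^2$. Take $z'$ and $z''$ to be the first two columns of $A$. $\Box$

The large vectors $z'$ of Lemma 6 are best approximations in $\mathcal L$, so they are primitive in $\mathcal L$. Whether a primitive vector of $\mathbb Z^{d+1}$ is a primitive vector of $\mathcal L$ depends only on its class modulo $P^2$. Hence every primitive vector of $\mathbb Z^{d+1}$ is primitive in $\mathcal L$, and $\mathcal L=\mathbb Z^{d+1}$. This means that $U\in GL_d(\mathbb Z)$ and $s\in\mathbb Z^d$.

If $G'$ were not proportional to $F$, we could find nonzero $x,y$ with $F(y)<F(x)$ and $G'(y)>G'(x)$. Lemma 6 would then give infinitely many $F$-best approximations that are not $G'$-best. This is a contradiction. $\Box$
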